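# Bordism and $\mathbb{CP}^{2k}$-bundles: the threshold dimension has order $k\log k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Führing proved that every closed oriented manifold of positive dimension is bordant to the total space of a $\mathbb{CP}^2$-bundle. We prove, for every $k\ge1$, that the same holds for $\mathbb{CP}^{2k}$-bundles in all dimensions above $Ck\log k$. This order of growth is optimal, even if arbitrary smooth bundles are allowed. The logarithm comes from torsion: modulo torsion the threshold is linear in $k$.

## 1. Introduction

Manifolds are smooth and closed, and need not be connected. Write $\Omega_*$ and $\mathfrak N_*$ for the oriented and unoriented bordism rings. Let $N(k)\le\infty$ be the supremum of the $n$ for which some class in $\Omega_n$ contains no total space of a smooth $\mathbb{CP}^{2k}$-bundle.

**Previous results.** The problem of representing bordism classes by bundles with a prescribed fibre goes back to Conner and Floyd; see Stong [S2] and Capobianco [C]. Führing [F] proved that $N(1)=0$, using the structure group $PU(3)\rtimes\mathbb Z/2$. He also reproved the unoriented analogue for $\mathbb{RP}^2$, which he credits to Gschnitzer. The related spin and spin$^c$ results of Stolz [St] and Granath [G] also use projective planes as fibres.

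Ebert and Wiemeler [EW] use $\mathbb{CP}^m$-bundles with varying $m$ among their generators of $\Omega_*$, and reduce unitary structure groups to tori. Rationally, the problem for a fixed fibre is tied to the Hirzebruch functional equation, whose solutions Bunkova [B] classified for fibres up to $\mathbb{CP}^5$. I know of no earlier proof that $N(k)$ is finite for any $k\geq2$.

**New results.** Let $G_k=T^{2k}\rtimes\mathbb Z/2$ act on $\mathbb{CP}^{2k}$ by diagonal matrices and complex conjugation. This action preserves the orientation.

**Theorem A.** *For every $k\ge1$,*
$$\tfrac12\,k\log_2k\ \le\ N(k)\ \le\ 3000\,k\log_2k .$$
*More precisely:*

*(a) Every oriented manifold of dimension $n>3000\,k\log_2k$ is oriented bordant to a $\mathbb{CP}^{2k}$-bundle with structure group $G_k$ over an oriented manifold.*

*(b) If $l\ge2$ and $3\cdot2^l\le4k$, there is a torsion class in $\Omega_{l2^l-3}$ which is not bordant, even without orientations, to any smooth $\mathbb{CP}^{2k}$-bundle.*

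The case $k=1$ of (a) is Führing's theorem, with a smaller structure group. Our proof does not use his theorem.

It follows that, for $m\geq1$, $\mathbb{CP}^m$-bundles represent all classes of sufficiently large dimension if and only if $m$ is even. Indeed, for odd $m$ these bundles have signature zero, by [CHS] applied over a double cover of the base.

**Theorem B.**

*(a) For $n\ge34k$, every class in $\mathfrak N_n$ is represented by the projectivization of a real vector bundle of rank $2k+1$.*

*(b) For $n\ge72k$, every class in $\Omega_n/\mathrm{Tors}$ is represented by the projectivization of a complex vector bundle of rank $2k+1$.*

*For $k=1$ both statements hold for all $n\ge1$.*

These linear bounds have optimal order, since a bundle has at least the dimension of its fibre. The constants have not been optimized.

Theorem B is proved with semifree actions whose fixed sets have constant codimension, because this codimension adds under products. Generalized Dold manifolds then turn Theorem B(a) into information about the torsion of $\Omega_*$. In both halves of Theorem A, the logarithm comes from the difference operator $f(y)\mapsto f(y+t)+f(y)$ in characteristic 2.

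## 2. Classical input

Call an integer *dyadic* if it has the form $2^s-1$. Let $s_\omega$ denote the characteristic number given by the monomial symmetric function of a partition $\omega$. We use the following theorems; a general reference is [S1].

**(T) Thom.** The ring $\mathfrak N_*$ is polynomial over $\mathbb F_2$, with one generator $x_n$ in each nondyadic dimension $n$. A class can serve as $x_n$ exactly when its number $s_n$ is nonzero; for even $n$, $\mathbb{RP}^n$ qualifies. If $\omega$ has at most $j$ parts, then $s_\omega(x_{n_1}\cdots x_{n_j})$ is $1$ when $\omega=(n_1,\dots,n_j)$ and $0$ otherwise.

**(M) Milnor, Novikov.** For an odd prime $p$, the ring $\Omega_*/p$ is polynomial over $\mathbb F_p$, with one generator in each dimension $2m$, $m=2,4,6,\dots$. Let $s_m$ be the Pontryagin number $\sum y_i^m$, where the Pontryagin class is $\prod(1+y_i^2)$. A class is a generator exactly when the $p$-adic valuation of $s_m$ is $1$ for $m+1$ a power of $p$, and $0$ otherwise.

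Stably complex manifolds represent all of $\Omega_*/\mathrm{Tors}$. Their classes in $\mathfrak N_*$ are exactly the squares.

**(W) Rohlin, Wall [W].** All torsion in $\Omega_*$ has order 2, and the kernel of $\Omega_*\to\mathfrak N_*$ is $2\Omega_*$. Call $M$ a *Wall manifold* if $w_1(M)$ is induced by a map $M\to S^1$. These manifolds form a subring $W_*\subset\mathfrak N_*$.

Taking a regular fibre of the map to $S^1$ defines $\partial:W_{n+1}\to\Omega_n$, whose image is $\mathrm{Tors}\,\Omega_n$. After forgetting orientations, $\partial$ is a derivation of $W_*$. The generators $x_n$ can be chosen so that $x_q=[\mathbb{RP}^q]$ for $q=2,4,8,\dots$ and
$$W_*=\mathbb F_2[\,x_q^2\ (q=2,4,8,\dots),\ x_n\ (n\ne2^s,\,2^s-1)\,],\qquad \partial x_{2j}=x_{2j-1}\quad(j\ne2^s).$$
We fix such generators.

**(CF) Conner–Floyd [CF].** Singular manifolds whose fundamental classes span $H_*(Y;\mathbb F_2)$ generate the $\mathfrak N_*$-module $\mathfrak N_*(Y)$. The same holds for integral homology and the $\Omega_*$-module $\Omega_*(BU(r))$.

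We also use an elementary observation.

**(N)** Let $R$ be a connected commutative graded algebra over a field, $J$ a homogeneous ideal, and $F$ a set of homogeneous elements of positive degree. Suppose that all products of elements of $F$ of total degree $>a$ lie in $J$, and that $R/(J+(F))$ vanishes in degrees $>b$. Then $R/J$ vanishes in degrees $>a+b$.

Indeed, by induction on degree, $R/J$ is spanned by elements of degree $\le b$ multiplied by products of elements of $F$.

## 3. Projective bundles and semifree actions

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and work in $\mathfrak N_*$ or $\Omega_*$ respectively. In §§3–4, *degree* means dimension divided by $\dim_{\mathbb R}\mathbb K$. Let $S\subset\mathbb K$ be the group of unit scalars. Define two homogeneous ideals.

* $P_r=P_r^{\mathbb K}$ consists of the classes $[P(\xi)]$, where $\xi$ is a $\mathbb K$-vector bundle of rank $r$.
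* $A_r$ consists of the classes of manifolds with a semifree $S$-action whose fixed components all have $\mathbb K$-codimension $r$.

For $\alpha=(\alpha_1,\dots,\alpha_r)$, put
$$X(\alpha)=X_{\mathbb K}(\alpha)=P(L_1\oplus\dots\oplus L_r)\xrightarrow{\ \pi\ }\mathbb{KP}^{\alpha_1}\times\dots\times\mathbb{KP}^{\alpha_r},$$
where the $L_i$ are the tautological line bundles. Its degree is $m=|\alpha|+r-1$. By (CF), these manifolds generate the ideal $P_r$. For $\mathbb K=\mathbb R$, both these manifolds and the ideals $A_r$ appear in Stong's paper [S2].

Use mod 2 cohomology for $\mathbb R$ and integral cohomology for $\mathbb C$. The cohomology of $X(\alpha)$ is generated by the hyperplane classes $h_i$ and $u$, with relations $h_i^{\alpha_i+1}=0$ and $\prod(u-h_i)=0$. The stable tangent bundle has roots $h_i$, each repeated $\alpha_i+1$ times, together with $u-h_1,\dots,u-h_r$. Comparing Stiefel–Whitney numbers gives
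$$[X_{\mathbb C}(\alpha)]=[X_{\mathbb R}(\alpha)]^2\quad\text{in }\mathfrak N_*. \tag{1}$$

Integration along the fibre is given by the formal identity
$$\pi_!\,g(u)=\sum_i\frac{g(h_i)}{\prod_{j\ne i}(h_i-h_j)}. \tag{2}$$
In particular, $\pi_!u^{r-1+e}$ is the sum of all monomials of degree $e$ in the $h_i$. Therefore
$$\langle h_i^{\,j}u^{m-j},[X(\alpha)]\rangle=\begin{cases}1,&j\le\alpha_i,\\0,&j>\alpha_i.\end{cases} \tag{3}$$

**Lemma 1.** *For $a,b\ge1$,*
$$A_aA_b\subset A_{a+b},\qquad P_{2a}\subset A_a\subset P_{a+1},\qquad P_{a+b}\subset P_{a+1}+P_{b+1}.$$
*Consequently $P_{2a}\subset P_4$ for $a\ge2$, and $[\mathbb{KP}^{2n}]\in P_{2k+1}+P_4$ for $n\ge k$.*

*Proof.* The diagonal action gives the first inclusion.

We recall the Conner–Floyd fixed point argument. Let $S$ act semifreely on $M$, with fixed set $Z$ and normal $\mathbb K$-bundle $\nu$. Act diagonally on $M\times D$, where $D\subset\mathbb K$ is the unit disc. Remove an invariant open tubular neighbourhood of $Z\times0$ and divide by $S$. The result is a bordism from $M$ to $P(\nu\oplus\mathbb K)$, oriented when $\mathbb K=\mathbb C$. Thus $A_a\subset P_{a+1}$.

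If $\xi$ and $\eta$ have ranks $a$ and $b$, scalar multiplication on $\xi$ acts semifreely on $P(\xi\oplus\eta)$. The fixed sets $P(\eta)$ and $P(\xi)$ have codimensions $a$ and $b$. Applying this to the generators $X(\alpha)$ gives $P_{2a}\subset A_a$. Together with the bordism above, it also gives $P_{a+b}\subset P_{a+1}+P_{b+1}$.

The two consequences follow from $P_{2a}\subset P_4+P_{2a-2}$ for $a\geq3$, and from $P_{2n+1}\subset P_{2k+1}+P_{2n-2k+2}$ for $n>k$. ∎

**Lemma 2.** *If $r\ge3$ and $2\le a\le m-r+1$, then $P_r$ contains a class of degree $m$ with $s_m=\binom{m+1}{a}$. Here $m$ is even if $\mathbb K=\mathbb C$.*

*Proof.* The roots $h_i$ contribute nothing to $s_m$, for dimensional reasons. By (3),
$$s_m(X(\alpha))=\sum_{i=1}^r\sum_{j=0}^{\alpha_i}(-1)^j\binom mj .$$
Put $e=m-r+1$. For $1\le a\le e$, the class
$$Y_a=[X(a,0,e-a,0,\dots,0)]-[X(a-1,1,e-a,0,\dots,0)]$$
has $s_m(Y_a)=(-1)^a\binom ma+m$. Take $(-1)^a(Y_a-Y_{a-1})$. ∎

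From now on fix $k$. Put $j_i=\lfloor k/2^i\rfloor$ for $0\le i\le\lfloor\log_2k\rfloor$. For $m\ge4$, let $i(m)$ be the least $i$ such that $8j_i-2\le\max(m,6)$, and put $r(m)=4j_{i(m)}$. Then
$$r(4)=r(5)=4,\qquad m\ge2r(m)-2\quad(m\ge6). \tag{4}$$

Call a class of degree $m\ge4$ *admissible* if it lies in $A_2\cap A_{r(m)/2}$. By Lemma 1, every class of degree $m$ in $P_{r(m)}$ lies in $P_4$ and is admissible.

Put $\kappa=0$ if $k=1$, and $\kappa=32k$ otherwise.

**Lemma 3.** *Every product of admissible classes of total degree $>\kappa$ lies in $P_{2k+1}$.*

*Proof.* It suffices to show that the product lies in $A_{2k}$. This is clear if some factor has $i(m)=0$, which is always the case when $k=1$.

Otherwise, give a factor of degree $m$ the weight $2^{-i(m)}$. Minimality of $i(m)$ gives $m<16k\,2^{-i(m)}$, so the total weight exceeds 2. List the factors in order of nonincreasing weight. Each partial sum of the weights is a multiple of the next weight, so the partial sums take the values 1 and 2 exactly. We obtain two consecutive blocks of factors, each of weight 1. If the first has $b$ factors, the second has at least $b$.

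The product of the first block lies in $A_{2(k-c)}$, where
$$c=\sum_{\text{first block}}\bigl(k2^{-i(m)}-\lfloor k2^{-i(m)}\rfloor\bigr)$$
is an integer with $0\le c<b$. Multiply by $c$ factors from the second block, each of which lies in $A_2$. The result lies in the ideal $A_{2k}$, and hence so does the whole product. ∎

**Lemma 4.** *For $\mathbb K=\mathbb R$ and $m\ne2^s,2^s-1$, the ideal $P_{r(m)}$ contains a polynomial generator $c_m$ of $\mathfrak N_*$ of degree $m$. For $\mathbb K=\mathbb C$, an odd prime $p$, and even $m\ge6$, it contains a polynomial generator $c_m$ of $\Omega_*/p$ of degree $m$.*

*Proof.* Put $p=2$ in the real case. For $m=5$, apply Lemma 2 with $a=2$.

For $m\ge6$, (4) gives $m-r(m)+1\ge\lfloor(m+1)/2\rfloor$. By symmetry of the binomial coefficients, Lemma 2 therefore realizes every $\binom{m+1}a$ with $2\le a\le m-1$.

If $m+1\le p$, take $a=2$. Otherwise take for $a$ the largest power of $p$ not exceeding $m$. Then $a\le m-1$, because $m$ is not a power of $p$. By Kummer's theorem, $\binom{m+1}a$ has valuation 1 if $m+1$ is a power of $p$, and valuation 0 otherwise. Apply (T) or (M). ∎

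## 4. Proof of Theorem B

### The real case

Put $\varphi(M^m)=w_1^m[M]$. We have $\varphi(M^a\times N^b)=\binom{a+b}a\varphi(M)\varphi(N)$, so the degreewise kernel of $\varphi$ is an ideal. It contains $P_4$, because for even $r$ the class $w_1(X(\alpha))$ comes from the base. Also $\varphi(\mathbb{RP}^{2n})=1$.

For $q=2,4,8,\dots$ we construct an admissible class $f_q$ of degree $2q$ with
$$s_{2q}(f_q)=w_1^{2q}[f_q]=0,\qquad s_{q,q}(f_q)=w_2^q[f_q]=1. \tag{5}$$
Take $f_2=[\mathbb{RP}^2]^2$, which lies in $A_2$ by interchanging the factors.

For $q\ge4$, put $r=r(2q)$ and $f_q=[X(2q-r+1,0,\dots,0)]\in P_r\subset P_4$. By (4), $q\le\alpha_1<2q$. Since $4\mid r$, the total class
$$w=(1+h_1)^{\alpha_1+1}(1+u+h_1)(1+u)^{r-1}$$
has $w_2=uh_1+\epsilon h_1^2$ for some $\epsilon\in\mathbb F_2$. Hence $w_2^q=u^qh_1^q$, and (3) gives (5).

Let $F$ consist of all the $c_m$ and $f_q$. Then $(F)\subset\ker\varphi$. Modulo the $c_m$, the ring $\mathfrak N_*$ is $\mathbb F_2[x_2,x_4,x_8,\dots]$. In this ring, (T) and (5) show that $f_q$ equals $x_q^2$ plus monomials with at least three factors.

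By downward induction on the number of factors, $\mathfrak N_*/(F)$ is therefore spanned by the squarefree monomials in $x_2,x_4,x_8,\dots$. There is one such monomial in each even degree and none in odd degree. It follows that $(F)=\ker\varphi\supset P_4$, and that the classes $[\mathbb{RP}^{2n}]$ span $\mathfrak N_*/(F)$.

By Lemma 1, $\mathfrak N_*/(P_{2k+1}+(F))$ vanishes in degrees $>2k-2$. Lemma 3 and (N) now give
$$\mathfrak N_m\subset P^{\mathbb R}_{2k+1}\qquad\text{for }m>\kappa+2k-2. \tag{6}$$
This proves Theorem B(a).

For $m$ in this range, write $Y\in\mathfrak N_m$ as $\sum a_\alpha[X_{\mathbb R}(\alpha)]$. By (1), $Y^2=\sum a_\alpha^2[X_{\mathbb C}(\alpha)]$, and each $a_\alpha^2$ has an oriented representative by (M). Thus
$$Y^2\text{ lies in the image of }P^{\mathbb C}_{2k+1}\to\mathfrak N_*. \tag{7}$$

### The complex case at an odd prime $p$

Left multiplication by $S^1/\{\pm1\}$ acts semifreely on $\mathbb{HP}^2$, with fixed set $\mathbb{CP}^2$. So $\mathbb{HP}^2$ is admissible. Its number $s_4$ is $-10$, so it is a generator of $\Omega_*/p$. With $F=\{[\mathbb{HP}^2],c_6,c_8,\dots\}$, we obtain
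$$(\Omega_*/p)/(F)=\mathbb F_p\bigl[[\mathbb{CP}^2]\bigr].$$

The genus $\hat A:\Omega_*\to\mathbb Z[\frac12]$ vanishes on $\mathbb{HP}^2$. It also vanishes on $P_4$. Indeed, put $v_i=e^{h_i}$. By (2), the fibre integral of the vertical $\hat A$-class for $r=4$ is
$$\sum_{i=1}^4\prod_{j\ne i}\frac1{2\sinh((h_i-h_j)/2)}=\sqrt{v_1v_2v_3v_4}\,\sum_{i=1}^4\frac{v_i}{\prod_{j\ne i}(v_i-v_j)}=0 .$$
On the other hand,
$$\hat A(\mathbb{CP}^{2n})=(-16)^{-n}\binom{2n}n,$$
which is nonzero mod $p$ for $n=1$. Hence $(F)$ is the degreewise kernel of $\hat A$ mod $p$, and it contains the image of $P_4$.

There is an $n$ with $k\le n\le2k-1$ and $p\nmid\binom{2n}n$. To see this, list $0$ and then, for $s=0,1,2,\dots$, the numbers
$$p^s,\ 2p^s,\ \dots,\ \tfrac{p-1}2p^s,\ \tfrac{p^{s+1}-1}2 .$$
All their base $p$ digits are less than $p/2$, so their central binomial coefficients are prime to $p$. Each term is at most one more than twice its predecessor. The first term that is $\ge k$ therefore works.

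For this $n$, the class $[\mathbb{CP}^{2n}]$ is a nonzero multiple of $[\mathbb{CP}^2]^n$ modulo $(F)$. By Lemma 1 it lies in $P_{2k+1}+(F)$. So $(\Omega_*/p)/(P_{2k+1}+(F))$ vanishes in degrees $>4k-4$. Lemma 3 and (N) give
$$\Omega_{2m}\subset P^{\mathbb C}_{2k+1}+\mathrm{Tors}+p\,\Omega_{2m}\qquad\text{for }m>\kappa+4k-4. \tag{8}$$

### The complex case at $p=2$

Modulo torsion, a class in $\Omega_{2m}$ is represented by a stably complex manifold $M$. Its unoriented class is a square. By (7) and (W), $[M]\in P^{\mathbb C}_{2k+1}+2\Omega_{2m}$ in the range of (8).

Thus (8) holds for every prime. The groups $\Omega_n$ are finitely generated, and they are torsion groups unless $4\mid n$. This proves Theorem B(b). ∎

## 5. The torsion: proof of Theorem A(a)

From now on, degree means real dimension, cohomology has coefficients $\mathbb F_2$, and $r=2k+1$. Put $d=0$ if $k=1$, and $d=34k$ otherwise. Then (6) and (7) hold for $m>d$.

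Let $I\subset\mathfrak N_*$ be the ideal of classes of $\mathbb{CP}^{2k}$-bundles $E\to B$ with structure group $G_k$. For these bundles $w_1(E)$ is the pullback of $w_1(B)$. Those whose base is a Wall manifold therefore form an ideal $I_W\subset W_*$. We shall show that $I_W$ contains everything of large degree.

**Lemma 5.** $I=I_W\,\mathfrak N_*$.

*Proof.* Given $B\to BG_k$, let $B'\subset B\times S^1$ be a hypersurface dual to $w_1(B)+\sigma$, where $\sigma$ generates $H^1(S^1)$. Then $w_1(B')=\sigma|_{B'}$, and the projection to $B$ sends $[B']$ to $[B]$. So Wall manifolds span $H_*(BG_k)$. By (CF) they generate $\mathfrak N_*(BG_k)$ as a module, which proves the lemma. ∎

Let $b_n$ be indeterminates indexed by the nondyadic positive integers, and put $Q(y)=1+\sum b_ny^n$. Consider the genus $M\mapsto\langle\prod Q(y_i),[M]\rangle$, where $w(M)=\prod(1+y_i)$. By (T), it sends $x_n$ to $b_n$ plus decomposables. It is therefore an isomorphism, and we use it to identify $\mathfrak N_*$ with $\mathbb F_2[b_n]$.

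The series $Q(y)Q(y+t)$ is symmetric in $y$ and $y+t$. It is thus a series in $t$ and $z=y(y+t)$. Write
$$\widetilde Q(z)=\frac{Q(y)Q(y+t)}{Q(t)}=1+\sum_{m\ge1}B_m(t)z^m .$$
Let $\Phi:\mathfrak N_*\to\mathfrak N_*[[t]]$ be the genus with characteristic series $\widetilde Q$. It is a ring homomorphism.

**Lemma 6.** *If $Y\in P^{\mathbb R}_{r}$, then every coefficient of $\Phi(Y)$ lies in $I$.*

*Proof.* It suffices to treat $Y=[X_{\mathbb R}(\alpha)]$, of dimension $m$. Form the generalized Dold manifold
$$D_j=(S^j\times X_{\mathbb C}(\alpha))/(\text{antipode},\ \text{conjugation}).$$
It is the $\mathbb{CP}^{2k}$-bundle associated with the free action of $T^r\rtimes\mathbb Z/2$ on $S^j\times\prod S^{2\alpha_i+1}$. Hence $[D_j]\in I$.

Let $\lambda$ be the pullback of the tautological line bundle of $\mathbb{RP}^j$, and put $t=w_1(\lambda)$. A complex line bundle with conjugation on $X_{\mathbb C}(\alpha)$ induces a real plane bundle on $D_j$ with $w_1=t$. Its class $w_2$ is the reduction of the twisted Euler class, so it is additive under tensor products. Thus $L_i^*$ and $\mathcal O(1)\otimes L_i$ induce plane bundles with total classes $1+t+h_i$ and $1+t+u+h_i$, where $h_i$ and $u$ extend the hyperplane classes.

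The bundles $(\alpha_i+1)L_i^*$ and $\bigoplus_i\mathcal O(1)\otimes L_i$ have conjugation-invariant nowhere vanishing sections. Hence $h_i^{\alpha_i+1}=0$ and $\prod(u+h_i)=0$ still hold. By Leray–Hirsch,
$$H^*(D_j)\cong H^*(X_{\mathbb R}(\alpha))[t]/(t^{j+1}),$$
with the degrees of $h_i$ and $u$ doubled.

The Euler sequences give
$$TD_j\oplus\mathbb R\oplus(r+1)(\mathbb R\oplus\lambda)\cong(j+1)\lambda\oplus V_1\oplus\dots\oplus V_{m+r+1}.$$
Here $w(V_a)=1+t+z_a$, and the $z_a$ correspond to the stable tangent roots of $X_{\mathbb R}(\alpha)$ listed in §3. Each $V_a$ contributes $Q(t)\widetilde Q(z_a)$ to the multiplicative class defined by $Q$. Therefore
$$[D_j]=\text{the coefficient of }t^j\text{ in }Q(t)^{j+m+1}\,\Phi(Y).$$
Since $Q(0)=1$, the lemma follows by induction on $j$. ∎

Let $\overline W$ be the quotient of $W_*$ by the ideal generated by $I_W$ and the squares of all positive-dimensional classes of $\mathfrak N_*$. Let $\ell\ge0$ be the least integer with $2^\ell>d$.

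**Lemma 7.** *The algebra $\overline W$ vanishes in degrees $>12\ell d$.*

*Proof.* By (W), the quotient map $W_*\to\overline W$ extends to a ring homomorphism $\rho:\mathfrak N_*\to\overline W$ sending $x_2,x_4,x_8,\dots$ to zero. By Lemma 5, $\rho(I)=0$.

Let $\mathfrak m$ be the augmentation ideal of $\overline W$, and put $\Gamma=\bigoplus_j\mathfrak m^j/\mathfrak m^{j+1}$. Graded by the dimension of manifolds, $\Gamma$ has the same Hilbert function as $\overline W$. It is generated by the classes $e_n\in\mathfrak m/\mathfrak m^2$ of the $\rho(b_n)$. We have $e_n^2=0$, and $e_n=0$ if $n$ is a power of 2. So we need only the indices $n\ne2^s,2^s-1$.

Define $\beta_m(t)\in\Gamma[[t]]$ by
$$\sum_{m\ge1}\beta_m(t)z^m=\sum_ne_n\bigl(y^n+(y+t)^n+t^n\bigr),\qquad z=y(y+t). \tag{9}$$
This is the linear part of $\rho(\widetilde Q-1)$. For nondyadic $m$, the series $\Phi(x_m)$ is $B_m$ plus products of at least two $B_i$. So $\beta_m$ is also the linear part of $\rho\Phi(x_m)$. Applying (6) and Lemma 6 to $x_{m_1}\cdots x_{m_j}$ gives
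$$\beta_{m_1}(t)\cdots\beta_{m_j}(t)=0\quad\text{if the }m_i\text{ are nondyadic and }\sum m_i>d. \tag{10}$$

*Step 1: $e_n=0$ for $n>3d$.* Write $n=2^\nu(2i+1)$ with $i\ge1$, and put $m=2^\nu i\ge n/3$. Since $n$ is nondyadic, so is $m$. The leading term in $y$ of $y^n+(y+t)^n$ is $t^{2^\nu}y^{2m}$. By homogeneity, the coefficient of $t^{2^\nu}$ in $\beta_m$ is therefore exactly $e_n$. It vanishes by (10).

This finishes the proof when $d=0$, so assume $d>0$. Step 1 shows that the $\beta_m$ are polynomials in $t$, and that $\beta_m=0$ for $m>3d/2$.

*Step 2: for arbitrary positive indices,*
$$\beta_{m_1}(t)\cdots\beta_{m_j}(t)=0\quad\text{if }\sum m_i>4d. \tag{11}$$
Every $\beta_m$ has square zero. We may therefore assume that the $m_i$ are distinct and at most $3d/2$. The dyadic ones then sum to at most $3d$, and (10) applies to the others.

*Step 3.* Let $K=\mathbb F_{2^\ell}$, with basis $t_1,\dots,t_\ell$ over $\mathbb F_2$. We claim that, in $\Gamma\otimes K$,
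$$e_n\in\operatorname{span}_K\{\beta_m(t_a):\ m\ge n/3,\ 1\le a\le\ell\}. \tag{12}$$
If not, there is a $K$-linear functional $\chi$ which kills this span and has $\chi(e_n)\ne0$. The polynomial $f(y)=\sum_j\chi(e_j)y^j$ has degree $n'=2^\nu(2i+1)$, where $i\ge1$ and $n\le n'\le3d$.

By (9), for each $a$ the polynomial $f(y+t_a)+f(y)$ has degree less than $2n/3\le n'-2^\nu$. The set of $t\in K$ satisfying
$$\deg_y\bigl(f(y+t)+f(y)\bigr)<n'-2^\nu$$
is an additive subgroup. It contains a basis, so it is all of $K$.

However, the coefficient of $y^{n'-2^\nu}$ in $f(y+t)+f(y)$ is a polynomial in $t$ with leading term $\chi(e_{n'})t^{2^\nu}$. It has at most $2^\nu\le n'/3\le d<|K|$ roots. This contradiction proves (12).

*Step 4.* By (12), a monomial in the $e_n$ of degree $>12\ell d$ is a linear combination of products $\prod_i\beta_{m_i}(t_{a_i})$ with $\sum m_i>4\ell d$. In each product there is some $a$ for which the indices $m_i$ with $a_i=a$ sum to more than $4d$. The product vanishes by (11). ∎

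*Proof of Theorem A(a).* By (7), every square of degree $>2d$ lies in $I_W$. Lemma 7 and (N) give
$$W_n\subset I_W\qquad\text{for }n>(12\ell+2)d.$$
For $k=1$ this bound is zero. For $k\ge2$ we have $\ell\le\log_2k+6.1$, so
$$(12\ell+2)d\le34k(12\log_2k+75.2)<3000\,k\log_2k .$$

Let $n>3000\,k\log_2k$. By (W), a torsion class in $\Omega_n$ has the form $\partial w$ with $w\in W_{n+1}$. Represent $w$ by a bundle $E\to B$ with group $G_k$, where $w_1(B)$ is induced by a smooth map $g:B\to S^1$. The composite $E\to S^1$ induces $w_1(E)$. Hence $\partial w$ is represented by the restriction of $E$ to a suitably oriented regular fibre of $g$. This is a bundle of the required kind.

By Theorem B(b), every class in $\Omega_n$ is a torsion class plus an element of $P^{\mathbb C}_{2k+1}$. That ideal is generated by the $X_{\mathbb C}(\alpha)$, which have structure group $T^{2k}$. A disjoint union completes the proof. ∎

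## 6. The obstruction: proof of Theorem A(b)

We first show that every smooth $\mathbb{CP}^{2k}$-bundle has Stiefel–Whitney classes of the form met in Lemma 6. As before, $r=2k+1$.

**Lemma 8.** *Let $\pi:E\to B$ be a smooth $\mathbb{CP}^{2k}$-bundle, with vertical tangent bundle $\tau$. There are classes $u\in H^2(E)$, $t\in H^1(B)$ and $a_i\in H^{2i}(B)$ such that*
$$H^*(E)=H^*(B)[u]/(u^r+a_1u^{r-1}+\dots+a_r),\qquad w(\tau)=\frac{\prod_{i=1}^r(1+t+u+h_i)}{1+t}.$$
*Here the $h_i$ are formal variables whose elementary symmetric functions are the $a_i$.*

*Proof.* Since $r$ is odd, $w_2(\tau)$ restricts to the generator of $H^2(\mathbb{CP}^{2k})$. Leray–Hirsch gives the presentation of $H^*(E)$. Replacing $u$ by $u+a_1$, and again using that $r$ is odd, we may assume $a_1=0$.

Write $Sq^1u=tu+b$ with $t\in H^1(B)$ and $b\in H^3(B)$. Apply $Sq^1$ to the defining relation and express the result in the basis $1,u,\dots,u^{r-1}$. The coefficient of $u^{r-1}$ is $b$, so $b=0$. Thus $Sq\,u=\sigma(u)$, where $\sigma(y)=y(1+t+y)$.

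Let $v(u)$ be the proposed expression for $w(\tau)$. Then
$$v(h_i)=\prod_{j\ne i}(1+t+h_i+h_j),\qquad \sigma(h_i)+\sigma(h_j)=(h_i+h_j)(1+t+h_i+h_j).$$
Formula (2) applies here, because it just extracts the coefficient of $u^{r-1}$ modulo the relation. For $0\le c\le r-1$, it gives
$$\pi_!\frac{\sigma(u)^c}{v(u)}=\sum_i\frac{\sigma(h_i)^c}{\prod_{j\ne i}(\sigma(h_i)+\sigma(h_j))}=\delta_{c,r-1},$$
where the last equality is Lagrange interpolation.

The Wu formula for a fibre bundle [AH] states that $\pi_!(Sq(x)\,w(\tau)^{-1})=Sq(\pi_!x)$. Taking $x=u^c$ gives $\pi_!(\sigma(u)^c\,w(\tau)^{-1})=\delta_{c,r-1}$ as well.

The elements $\sigma(u)^c$ form an $H^*(B)$-basis of $H^*(E)$, since $Sq$ is a ring automorphism preserving $H^*(B)$. Therefore $v(u)^{-1}-w(\tau)^{-1}$ pairs trivially with all of $H^*(E)$. It is zero by Poincaré duality. ∎

**Proposition 9.** *Let $q=2^l$ with $3q\le4k$. Let $\omega=(q+2^b)_{b\in\Sigma}$ for a nonempty subset $\Sigma\subset\{0,\dots,l-1\}$. Then $s_\omega[E]=0$ for every smooth $\mathbb{CP}^{2k}$-bundle $E\to B$.*

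*Proof.* Work over $\Lambda=\mathbb F_2[\epsilon_b:b\in\Sigma]/(\epsilon_b^2)$, and put
$$\theta(y)=\sum_{b\in\Sigma}\epsilon_by^{2^b},\qquad R(y)=1+y^q\theta(y).$$
In the genus defined by $R$, the coefficient of $\prod\epsilon_b$ is $s_\omega$. We show that this genus vanishes on $E$.

We have $\theta(y+t)=\theta(y)+\theta(t)$ and $\theta(y)^2=0$. Hence
$$R(y)R(y+t)=1+t^q\theta(t)+t^q\theta(y)+\theta(t)\bigl(y^q+y^q(y+t)^q\theta(y)\bigr). \tag{13}$$
Write this polynomial as $\widehat R(z)\in\Lambda[t][z]$, where $z=y(y+t)$.

Multiply together $r$ copies of (13), in variables $y_1,\dots,y_r$. Since $\theta(t)^2=0$, a nonzero term uses the last summand at most once. Apart from its factor $\theta(y_i)$, that summand contributes degree at most $2q$ in the $y_i$. All the factors $\theta(y_i)$ together contribute degree at most $\sum_{b\in\Sigma}2^b<q$, because no $\epsilon_b$ can occur twice.

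The product thus has total degree less than $3q$ in the $y_i$. The substitution $z_i=y_i^2+ty_i$ exactly doubles total degree. So $\prod_i\widehat R(z_i)$ has total degree less than $3q/2\le2k$ in the $z_i$.

By Lemma 8, the multiplicative class of $\tau$ defined by $R$ is
$$R(\tau)=R(t)^{-1}\prod_{i=1}^r\widehat R(u+h_i).$$
This is a polynomial in $u$ of degree less than $2k$, with coefficients in $H^*(B)\otimes\Lambda$. Hence $\pi_!R(\tau)=0$. The genus of $E$ is $\langle R(TB)\,\pi_!R(\tau),[B]\rangle=0$. ∎

*Proof of Theorem A(b).* Put $q=2^l$, and consider
$$M=\partial\Bigl(\prod_{b=1}^{l-1}x_{q+2^b}\Bigr)\in\mathrm{Tors}\,\Omega_{lq-3}.$$
By (W), its unoriented class is
$$\sum_{b=1}^{l-1}x_{q+2^b-1}\prod_{\substack{1\le c\le l-1\\ c\ne b}}x_{q+2^c}.$$
Take $\Sigma=\{0,\dots,l-1\}\setminus\{1\}$, and let $\omega$ be as in Proposition 9. By (T), $s_\omega$ is 1 on the summand with $b=1$ and 0 on the others. Thus $s_\omega(M)=1$. By Proposition 9, $M$ is not bordant to a smooth $\mathbb{CP}^{2k}$-bundle. ∎

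It remains to deduce the lower bound for $N(k)$. For $k\le16$, the nonbounding manifold $\mathbb{CP}^{2k-2}$ has smaller dimension than the fibre, so $N(k)\ge4k-4\ge\frac12k\log_2k$. For $k\ge17$, take the largest $l$ with $2^l\le4k/3$. Then $2^l>2k/3$, and part (b) gives
$$N(k)\ge l2^l-3>\tfrac23k\log_2(2k/3)-3\ge\tfrac12k\log_2k .$$
This completes the proof of Theorem A. ∎

## References

[AH] M. F. Atiyah and F. Hirzebruch, *Cohomologie-Operationen und charakteristische Klassen*, Math. Z. 77 (1961), 149–187.

[B] E. Yu. Bunkova, *Hirzebruch functional equation: classification of solutions*, arXiv:1803.01398.

[C] F. L. Capobianco, *Cobordism classes represented by fiberings with fiber RP(2k+1)*, Michigan Math. J. 24 (1977), 185–192.

[CF] P. E. Conner and E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.

[CHS] S. S. Chern, F. Hirzebruch and J.-P. Serre, *On the index of a fibered manifold*, Proc. Amer. Math. Soc. 8 (1957), 587–596.

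[EW] J. Ebert and M. Wiemeler, *On the homotopy type of the space of metrics of positive scalar curvature*, arXiv:2012.00432.

[F] S. Führing, *Bordism and projective space bundles*, arXiv:2006.15394.

[G] E. Granath, *Scalar curvature and transfer maps in Spin and Spin$^c$ bordism*, arXiv:2509.02793.

[S1] R. E. Stong, *Notes on Cobordism Theory*, Princeton University Press, 1968.

[S2] R. E. Stong, *On fibering of cobordism classes*, Trans. Amer. Math. Soc. 178 (1973), 431–447.

[St] S. Stolz, *Simply connected manifolds of positive scalar curvature*, Ann. of Math. 136 (1992), 511–540.

[W] C. T. C. Wall, *Determination of the cobordism ring*, Ann. of Math. 72 (1960), 292–311.
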